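\documentclass[12pt]{amsart}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainconj}[equation]{The Main Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newenvironment{pf}
{\noindent\textbf{Proof: }}
{\hfill\textbf{ Q.E.D.}\medskip}

\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Base Points of Equal Multiplicity at Most Twelve]
{Plane Curves with Base Points of Equal Multiplicity
at Most Twelve: a Short Proof}
\author{Claude}
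\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Harbourne \cite{harbourne} and Hirschowitz
\cite{hirschowitz} predicts how many plane curves of degree $d$
have multiplicity $m$ at $n$ general points.
Ciliberto and Miranda \cite{cm2} proved it for $m\leq 12$,
using a recursion, a computer search,
and separate arguments for the systems which the search missed.
We give a short, self-contained proof with no machine computation.
One inequality, obtained from a rank two bundle on a cubic curve,
settles $n=10,11,12$ in every degree.
For $n\geq 13$ the parameters of the recursion
are given by a single division with remainder.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix very general points $p_0,p_1,\ldots,p_n$
of the complex projective plane, and integers $d\geq0$, $m_0\geq0$, $m\geq1$.
Following \cite{cm2}, we write $\cL=\cL_d(m_0,m^n)$
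for the system of curves of degree $d$
with multiplicity at least $m_0$ at $p_0$
and at least $m$ at the other points.
For $m_0=0$ this is the \emph{homogeneous} system $\cL_d(m^n)$.
Its projective dimension $\ell=\ell(\cL)$ is at least
the \emph{expected dimension} $e=\max\{-1,v\}$, where
\[
v=v(\cL)=\binom{d+2}{2}-\binom{m_0+1}{2}-n\binom{m+1}{2}-1
\]
is the \emph{virtual dimension}.
The system is \emph{special} if $\ell>e$, and \emph{non-special} otherwise.
By semicontinuity, any configuration of distinct points
gives an upper bound for $\ell$.

We identify $\cL$ with the class $dH-m_0E_0-m\sum_{i\geq1}E_i$
on the blowup of the plane at the base points,
where $H$ is the line class and the $E_i$ are the exceptional curves.
Intersection numbers are computed there,
and Riemann--Roch gives $\chi(\cL)=v+1$.

The Harbourne--Hirschowitz conjecture, recalled in Section \ref{sec:nine},
attributes all speciality to multiple $(-1)$-curves in the base locus.
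Our aim is the theorem of Ciliberto and Miranda \cite{cm2}
that it holds for $\cL_d(m^n)$, for all $d$ and $n$, when $m\leq12$
(Theorem \ref{main}).
Their proof treats large degrees by a recursion taken from \cite{cm1},
and intermediate degrees by a computer-generated table
of more than $150$ systems.
Twelve systems remain, for which they give further arguments
and quote Gimigliano's theorem \cite{gimigliano}
that $\cL_{38}(12^{10})$ is empty.
The extensions to $m\leq20$ in \cite{ccmo}
and to $m\leq42$ in \cite{dumnicki} also rely on computers;
we do not recover those extensions.
For arbitrary $m$, Ro\'e \cite{roe} proves non-speciality when $n\geq4m^2$.
The recent proof of Nagata's conjecture \cite{openai,tevelev}
gives emptiness for $n\geq10$ and $d\leq m\sqrt n$.
This does not decide a system such as $\cL_{38}(12^{10})$,
and we make no use of it.

The proof below rests on two degenerations, neither of which is new.
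The first is that of \cite{cm1},
which we carry out by taking leading forms of polynomials.
The second moves the points to a cubic curve,
and is due to Petrakiev \cite{petrakiev1,petrakiev2}.
We prove what we need of both.
The simplification comes from the way they divide the problem.
The cubic decides every system with $10\leq n\leq12$,
among them the twelve just mentioned,
and every system with $n\geq13$ and $d<\max\{3m,4m-5\}$.
In all other degrees we give a formula for the parameters of the recursion.
The table then shrinks to three lines,
each a substitution in the same inequality.
Only standard facts about curves and surfaces are quoted.

\section{A Collision of Base Points and the Recursion}

This section proves the case that we need
of the recursion of Ciliberto and Miranda \cite{cm1}.
We begin with their transversality statement.

\begin{lemma}
\label{transverse}
Let $A$ and $B$ be vector spaces of binary forms of degree $a$,
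of dimensions $\alpha$ and $\beta$.
There is a $g\in GL_2(\bC)$ such that
\[
\dim(gA\cap B)=\max\{0,\alpha+\beta-a-1\}.
\]
\end{lemma}

\begin{pf}
Away from the finitely many zeros of the Wronskian of $A$,
the orders of vanishing of elements of $A$ at a point of $\bP^1$
are $0,\ldots,\alpha-1$; similarly for $B$.
Choose a coordinate $z$ so that $0$ is such a point for $A$
and $\infty$ is such a point for $B$.
Substitute $tz$ for $z$ in $A$ and let $t\to0$.
The limit is spanned by $1,z,\ldots,z^{\alpha-1}$,
so it is the space of forms vanishing to order
at least $a+1-\alpha$ at $\infty$.
This space meets $B$ in the stated dimension, which is the least possible.
Hence any small $t\neq0$ will do.
\end{pf}

\begin{definition}
A pair $(a,b)$ with $1\leq a\leq d$ is \emph{admissible} for $(d,m)$
if $\cL_d(a+1,m^b)$ is empty
and the dimension of $\cL_d(a,m^b)$ equals its virtual dimension.
\end{definition}

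\begin{proposition}
\label{recursion}
Let $(a,b)$ be admissible for $(d,m)$, and let $n\geq b$.
Denote by $\ell,\ell',\ell''$ and $v,v',v''$
the dimensions and virtual dimensions of
\[
\cL=\cL_d(m^n),\qquad \cL'=\cL_a(m^{n-b}),\qquad \cL''=\cL_{a-1}(m^{n-b}).
\]
Then $v''\leq v\leq v'$ and
\begin{equation}
\label{bound}
\ell\leq\max\{\ell'',\; v+\ell'-v'\}.
\end{equation}
In particular, if $\cL'$ and $\cL''$ are non-special, so is $\cL$.
\end{proposition}

\begin{pf}
Work with polynomials of degree at most $d$ on $\bC^2$.
Let $I$ be the space of those with multiplicity at least $m$
on a general set $Z$ of $n-b$ points,
and let $J$ be the corresponding space for $b$ further general points.
Let $A_k$ be the space of degree $k$ parts
of the elements of $I$ of degree at most $k$.
Then
\[
\sum_{k<a}\dim A_k=\ell''+1,\qquad \dim A_a=\ell'-\ell''.
\]
Let $B$ be the space of degree $a$ parts of the elements of $J$
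which vanish to order at least $a$ at the origin.
By admissibility such an element is determined by its degree $a$ part, and
\[
\dim B=v(\cL_d(a,m^b))+1=v-v''.
\]
Since $0\leq\dim B\leq a+1=v'-v''$, we get $v''\leq v\leq v'$.
After moving $Z$ by a linear automorphism of $\bC^2$,
Lemma \ref{transverse} gives
\[
\dim(A_a\cap B)=\max\{0,\;\ell'-\ell''+v-v'\}.
\]

Now replace $Z$ by $tZ$ and let $t\to0$.
An element $g\in I$ of degree $k$ is replaced by $t^kg(x/t,y/t)$,
which tends to the degree $k$ part of $g$.
Using a basis of $I$ adapted to the filtration by degree,
we see that $I$ tends to $I_0=\bigoplus_kA_k$.
Thus $\ell+1\leq\dim(I_0\cap J)$.
The elements of $I_0\cap J$ with no terms of degree less than $a$
form a subspace of codimension at most $\ell''+1$,
and this subspace injects into $A_a\cap B$.
This proves (\ref{bound}).

If $\cL'$ and $\cL''$ are non-special, the two terms in (\ref{bound})
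are $\max\{-1,v''\}$ and $\max\{v-v'-1,v\}$, and neither exceeds $e$.
\end{pf}

\section{The Main Conjecture and Systems with at Most Nine Points}
\label{sec:nine}

A \emph{$(-1)$-curve} is a smooth rational curve
of self-intersection $-1$ on the blowup.
We use the formulation of the conjecture given in \cite{cm2}.

\begin{definition}
We call $\cL$ \emph{$(-1)$-special} if $\cL=\cM+\sum_jN_jA_j$,
where the $A_j$ are $(-1)$-curves,
the numbers $N_j=-\cL\cdot A_j$ are positive and at least one exceeds $1$,
$v(\cM)\geq0$, and $\cM$ meets no $(-1)$-curve negatively.
\end{definition}

\begin{mainconj}
If $\cL$ is special, then it is $(-1)$-special.
\end{mainconj}

For at most nine points this is classical \cite{nagata,harbourne};
we include the usual argument.
It uses the Kawamata--Viehweg theorem:
if $P$ is a nef divisor with $P^2>0$ on a smooth complex projective surface
with canonical class $K$, then $H^i(K+P)=0$ for $i>0$.

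\begin{proposition}
\label{nine}
Let $\cL=\cL_d(m^n)$ be nonempty, with $n\leq9$.
Let the $A_j$ be all the $(-1)$-curves with $N_j=-\cL\cdot A_j>0$.
Then $\ell=v+\sum_j\binom{N_j}{2}$,
and the Main Conjecture holds for $\cL$.
\end{proposition}

\begin{pf}
We may regard the base points as very general points of a smooth cubic.
On the blowup $X$, its proper transform $C\in|-K|$ has $C^2\geq0$,
and $\Pic(X)\to\Pic(C)$ is injective.
Hence every other irreducible curve meets $C$,
and by adjunction the only irreducible curves of negative self-intersection
are $(-1)$-curves.

The sum of two distinct $(-1)$-curves which meet is nef.
Since $\cL$ is effective, the $A_j$ are therefore disjoint.
The divisor $\sum N_jA_j$ is fixed in $\cL$,
and the residual system $\cM$ has $\cM\cdot A_j=0$.
Moreover $\cM$ is nef.
Indeed, an irreducible curve $A$ with $\cM\cdot A<0$
would be a $(-1)$-curve other than the $A_j$.
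As $\cL\cdot A\geq0$ it would meet some $A_j$,
and then the nef class $A+A_j$ would meet $\cM$ negatively.

If $\cM\cdot C>0$, the vanishing theorem with $P=\cM+C$
gives $\ell(\cM)=v(\cM)$.
If $\cM\cdot C=0$, the only member of $\cM$ is a multiple of $C$,
and $\ell(\cM)=0=v(\cM)$.
In both cases Riemann--Roch gives
\[
0\leq\ell=v(\cM)=v+\sum_j\binom{N_j}{2}.
\]
If $\cL$ is special, some $N_j$ is thus at least $2$.
\end{pf}

We need only the following information about the special systems.

\begin{corollary}
\label{fewspecial}
Suppose that $\cL_d(m^n)$ is special, with $n\leq9$ and $m\leq12$.
Then $d<3m$.
If moreover $n\geq6$, the system is $\cL_{24}(10^6)$ or $\cL_{29}(12^6)$.
These have $\ell=0$ and $\ell=2$ respectively, and both have $\ell-v=6$.
\end{corollary}

\begin{pf}
There is a $(-1)$-curve $A=\delta H-\sum\mu_iE_i$
with $N=-\cL\cdot A\geq2$.
We have $\sum\mu_i=3\delta-1$ and $\sum\mu_i^2=\delta^2+1$,
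so $N=\delta(3m-d)-m$.
Hence $\delta\geq1$ and $d<3m\leq36$.
Suppose that $n\geq6$.
As the points are very general, permuting the $\mu_i$ yields
$(-1)$-curves, say $\nu$ of them.
Each splits off $N$ times, so
\[
N\delta\nu\leq d\leq35.
\]

If $\delta=1$, then $\nu\geq15$ and $d=2m-N\leq22$, which is impossible.
If $\delta\geq3$, the $\mu_i$ are not all equal,
for otherwise $3\delta-1$ would divide $\delta^2+1$, and hence $10$.
Then $\nu\geq n\geq6$, which is again impossible.
So $\delta=2$ and $\nu=\binom n5$.
This forces $n=6$, $N=2$, $d\geq24$ and $2d=5m-2$,
which leaves the two systems listed.
They have $v=-6$ and $v=-4$,
and the six conics give $\ell=v+6$ by Proposition \ref{nine}.
\end{pf}

\section{The Choice of an Admissible Pair}

The induction in \cite{cm2} takes $b$ odd and $a$ within one of $d-m$,
and the relevant systems are computed in \cite{cm1}
by Cremona transformations.
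We also allow $a=d-m-2$, and compute all four cases on a quadric.

\begin{proposition}
\label{pair}
Let $m\leq12$ and $d\geq\max\{3m,4m-5\}$. Write
\[
d=h(m+2)+m-1-k\qquad\text{with}\quad 0\leq k\leq m+1,
\]
and set
\[
\mu=\begin{cases}
-1&\text{if } k\leq h,\\
\phantom{-}0&\text{if } h<k\leq 2h,\\
\phantom{-}1&\text{if } 2h<k<3h,\\
\phantom{-}2&\text{if } 3h\leq k.
\end{cases}
\]
Then $(a,b)=(d-m-\mu,\;2h+1)$ is admissible for $(d,m)$.
\end{proposition}

\begin{pf}
Since $d\geq3m$ we have $h\geq1$ and $1\leq a\leq d$
(note that $\mu=2$ forces $m\geq2$).
We also have $k\leq4h-2$.
Otherwise $4h-1\leq k\leq m+1\leq13$, so that $h\leq3$, $m\geq2$ and
$d\leq h(m-2)+m\leq4m-6$, contrary to hypothesis.
Therefore $c=(\mu+2)h-k$ satisfies
\[
\max\{0,\mu\}\leq c\leq h.
\]

Take $b$ general points on $\bP^1\times\bP^1$, with coordinates $(x,y)$.
Let $\Phi$ and $\Sigma$ be the classes of the curves
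on which $x$, respectively $y$, is constant.
The system $|h\Phi+\Sigma|$ has dimension $b$,
so the points lie on a smooth rational member of it.
Blow them up, with exceptional curves $G_1,\ldots,G_b$.
The proper transforms
\[
E_0=h\Phi+\Sigma-\sum G_i,\qquad E_i=\Phi-G_i\quad(1\leq i\leq b)
\]
are $b+1$ disjoint $(-1)$-curves.
Contracting them gives a rational surface of Picard number one,
that is, a plane, with line class $H=\Phi+E_0$.
By semicontinuity it suffices to check admissibility
at the resulting $b+1$ points. Substitution gives
\begin{equation}
\label{class}
dH-aE_0-m\sum_{i\geq1}E_i=(c-1)\Phi+(m+\mu)\Sigma-\mu\sum G_i.
\end{equation}
After a further $E_0$ is subtracted,
the intersection with the nef class $\Sigma$ is $c-1-h<0$.
Thus $\cL_d(a+1,m^b)$ is empty.

It remains to show that $h^0$ of the class (\ref{class})
equals its Euler characteristic, which is $c(m+\mu+1)-b\mu(\mu+1)/2$.
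Its sections are the polynomials
of degree less than $c$ in $x$ and at most $m+\mu$ in $y$
with multiplicity at least $\mu$ at the $b$ points.
For $\mu\leq0$ there are no conditions, and we are done.
For $\mu=1$ the $b$ general simple points impose independent conditions,
because $c(m+2)>k\geq b$.

For $\mu=2$ we have $c\geq2$,
so it is enough to find $b$ double points which impose independent conditions
on the polynomials $(1-x)f(y)+xg(y)$ with $\deg f,\deg g\leq m+2$.
Put $h+1$ points on $x=0$ and $h$ points on $x=1$,
with distinct ordinates $y_i$.
A point of the first kind imposes the vanishing of
$f(y_i)$, $f'(y_i)$, $g(y_i)$,
and a point of the second kind that of $g(y_i)$, $g'(y_i)$, $f(y_i)$.
These are $3h+2$ Hermite conditions on $f$ and $3h+1$ on $g$.
They are independent because $m+3\geq k+2\geq3h+2$.
\end{pf}

\section{The Degeneration to a Cubic Curve}

In this section $m$ is arbitrary, $\cL=\cL_d(m^n)$, and
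\[
n=9+s\quad(s\geq1),\qquad d=3m+u.
\]
Let $R_k$ be the space of ternary forms of degree $k$,
which is zero for $k<0$.

The reduction to symmetric powers of a rank two bundle in the next proof
is Petrakiev's \cite[Sections 4 and 5]{petrakiev2}.
He works with a general semistable bundle.
We take one which splits on a double cover,
so that only the cohomology of line bundles is needed,
even in the borderline case of degree zero.

\begin{lemma}
\label{cone}
For every integer $r\geq0$ with $r\neq2m$,
\[
\ell+1\leq\frac{r+1}{2}\max\{0,\;6u-s(2m-r)\}+\dim R_{d-3r-3}.
\]
\end{lemma}

\begin{pf}
Let $C=\{f=0\}$ be a smooth cubic, and put $\sigma=6u-s(2m-r)$.

\medskip
\noindent\underline{The bundle.}
Let $\pi:C'\to C$ be a connected unramified double cover,
and let $\{o,o'\}$ be a general fiber.
The bundle $\cE=\pi_*\cO_{C'}(s\,o)$ has
$\pi^*\cE=\cO(s\,o)\oplus\cO(s\,o')$.
Its canonical section vanishes nowhere,
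since the two components of its pullback have no common zero.
So there is an exact sequence
\[
0\to\cO_C\to\cE\to\cN\to0
\]
with $\cN$ a line bundle and $\pi^*\cN=\cO(s\,o+s\,o')$.
The bundle $\cN(3)$ has degree $n$ and is very ample.
Choose a reduced divisor $D=q_1+\cdots+q_n$ in $|\cN(3)|$, and put
\[
\cS=\Sym^r\cE\otimes\cO_C(d)(-mD)=\Sym^r\cE\otimes\cN^{-m}\otimes\cO_C(u).
\]
Then $\pi^*\cS$ is the direct sum of the line bundles
\[
\pi^*\cO_C(u)\otimes\cO\bigl(s(j-m)\,o+s(r-j-m)\,o'\bigr),
\qquad 0\leq j\leq r,
\]
all of degree $\sigma$.
Translating $o$ and $o'$ by a point $\tau$ of the elliptic curve $C'$
changes each of their classes by $s(r-2m)\tau$.
Since $r\neq2m$ and the fiber is general, none of them is trivial.
Hence $H^0(\pi^*\cS)=0$ if $\sigma\leq0$,
and $H^1(\pi^*\cS)=0$ if $\sigma>0$.
The same holds for $\cS$, which is a direct summand of $\pi_*\pi^*\cS$.
By Riemann--Roch,
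\begin{equation}
\label{h0S}
h^0(\cS)=\frac{r+1}{2}\max\{0,\sigma\}.
\end{equation}

\medskip
\noindent\underline{Local bases.}
Near $q_i$, trivialize $\cO_{\bP^2}(1)$ by a linear form,
so that forms become functions,
and take analytic coordinates $(x,f)$ on the plane centered at $q_i$.
Let $w$ be the resulting local generator of $\cO_C(-3)$.

The preimage in $\cE$ of $\cO_C(-3)=\cN(-D)$
is an extension of $\cO_C(-3)$ by $\cO_C$,
which splits because $H^1(\cO_C(3))=0$.
Fix a splitting, so that $\cO_C\oplus\cO_C(-3)\subset\cE$.
Near $q_i$ the generator $w/x$ of $\cN$ lifts to a section
$(w-\phi(x))/x$ of $\cE$, with $\phi$ holomorphic.
Put $w_i=\phi(0)$. Then $\cE$ has the local basis
\[
1,\qquad z=(w-w_i)/x.
\]

\medskip
\noindent\underline{The limit.}
Place the $i$-th base point at $(x,f)=(0,tw_i)$, for small $t\neq0$.
Choose complements $U_k$ of $fR_{k-3}$ in $R_k$;
restriction identifies $U_k$ with $H^0(\cO_C(k))$.
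Every form of degree $d$ is uniquely $\sum_jg_j(f/t)^j$
with $g_j\in U_{d-3j}$.
Substituting $f=tw$ near $q_i$, with $w$ now a variable,
turns it into $\sum_jg_j(x,tw)w^j$,
and puts the base point at $(x,w)=(0,w_i)$.
The multiplicity conditions are thus linear equations in the $g_j$
whose coefficients are holomorphic in $t$, also at $t=0$.
So $\ell+1\leq\dim V$,
where $V$ is the space of tuples $(g_j)\in\bigoplus_jH^0(\cO_C(d-3j))$
such that, for each $i$,
the function $\sum_jg_j(x)w^j$ has multiplicity at least $m$ at $(0,w_i)$.

The tuples with $g_j=0$ for all $j>r$ form a subspace $V_r\subset V$
of codimension at most $\sum_{j>r}\dim U_{d-3j}=\dim R_{d-3r-3}$.
An element of $V_r$ is a section of
\[
\Sym^r\bigl(\cO_C\oplus\cO_C(-3)\bigr)\otimes\cO_C(d)
\subset\Sym^r\cE\otimes\cO_C(d).
\]
Near $q_i$ write it as $\sum_ja_j(x)(w-w_i)^j=\sum_ja_j(x)x^jz^j$.
The multiplicity condition says that $x^m$ divides every $a_j(x)x^j$.
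Hence $V_r\subset H^0(\cS)$, and (\ref{h0S}) completes the proof.
\end{pf}

We use the lemma for two values of $r$.
For $n=10$, part (a) below is contained in the theorem of \cite{cm3}.
For $10\leq n\leq15$, part (b) is the bound of
\cite[Section 4]{petrakiev2},
with the integer part retained and equality allowed.

\begin{proposition}
\label{criteria}
\hfill
\begin{itemize}
\item[(a)] If $6u\geq sm$, then $\ell=v$.
\item[(b)] If $6u\leq s(m-\lfloor u/3\rfloor)$, then $\cL$ is empty.
\end{itemize}
\end{proposition}

\begin{pf}
For (a) take $r=m$. Here $u\geq1$, and the lemma gives
\[
\ell+1\leq\frac{(m+1)(6u-sm)}{2}+\binom{u-1}{2}
=\binom{3m+u+2}{2}-(9+s)\binom{m+1}{2},
\]
which is $v+1$.
For (b) take $r=\lfloor d/3\rfloor=m+\lfloor u/3\rfloor$.
If $r$ were $2m$ we would have both $u\geq3m$ and $6u\leq0$.
So the lemma applies, and both terms of its bound vanish.
\end{pf}

For example, $\cL_{38}(12^{10})$ has $s=1$, $u=2$ and $v=-1$,
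and either part shows that it is empty.

\begin{corollary}
\label{base}
Let $m\leq12$.
\begin{itemize}
\item[(a)] If $10\leq n\leq12$, then $\cL_d(m^n)$ is non-special for every $d$.
\item[(b)] If $n\geq13$ and $d<\max\{3m,4m-5\}$, then $\cL_d(m^n)$ is empty.
\end{itemize}
\end{corollary}

\begin{pf}
(a) If neither part of Proposition \ref{criteria} applies, then
\[
m-\lfloor u/3\rfloor<6u/s<m.
\]
Since $s\in\{1,2,3\}$, all three terms are integers,
so $\lfloor u/3\rfloor\geq2$.
Then $u\geq6$ and $m>6u/s\geq12$, a contradiction.

(b) It suffices to treat $s=4$,
for which we need $6u+4\lfloor u/3\rfloor\leq4m$.
This is clear if $u<0$.
Otherwise $u\leq m-6\leq6$, and the left side is at most $4u+20<4m$.
\end{pf}

\section{The Main Conjecture for $m\leq12$}

\begin{theorem}
\label{main}
Let $m\leq12$.
Then the Main Conjecture holds for $\cL_d(m^n)$, for all $d$ and $n$.
If $n\geq10$, the system is non-special.
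\end{theorem}

\begin{pf}
By Proposition \ref{nine} it is enough to prove the second assertion,
which we do by induction on $n$.
By Corollary \ref{base} we may assume that $n\geq13$
and $d\geq\max\{3m,4m-5\}$.
Take $h$, $k$, $\mu$ and the admissible pair $(a,b)$
from Proposition \ref{pair}.

Suppose first that $n\leq b$.
Apply Proposition \ref{recursion} to $\cL_d(m^b)$.
The systems $\cL'$ and $\cL''$ have no assigned base points,
so $\cL_d(m^b)$ is non-special, of virtual dimension at least $v''\geq0$.
Thus $b$ general $m$-fold points impose independent conditions in degree $d$,
and so do any $n$ of them.

Now let $n>b$.
By Proposition \ref{recursion} we are done unless
$\cL'=\cL_a(m^{n-b})$ or $\cL''=\cL_{a-1}(m^{n-b})$ is special.
By induction this requires $n-b\leq9$,
so Corollary \ref{fewspecial} applies.
If $h\geq4$, then $d\geq4m+6$ and $a-1>3m$, so neither system is special.
If $h\leq3$, then $n-b\geq6$.
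In this case speciality forces $n=13$ and $h=3$,
and the special system is $\cL_{24}(10^6)$ or $\cL_{29}(12^6)$.

For $h=3$ we have $d=4m+5-k$ and $a=3m+5-k-\mu$, with $k\leq10$.
If $k\leq8$, then $a-1\geq3m-5$, which is too large for either system to occur.
For $k=9$ and $k=10$ we get $a=3m-6$ and $a=3m-7$.
This leaves three cases,
in which Corollary \ref{fewspecial} gives the terms of (\ref{bound}):
\[
\begin{array}{c|cccc|c}
\cL & a & v & \ell'' & \ell'-v' & \max\{\ell'',\,v+\ell'-v'\}\\ \hline
\cL_{36}(10^{13}) & 24 & -13 & -1 & 6 & -1\\
\cL_{43}(12^{13}) & 29 & -25 & -1 & 6 & -1\\
\cL_{44}(12^{13}) & 30 & 20 & 2 & 0 & 20
\end{array}
\]
In each case the bound equals the expected dimension,
so $\cL$ is non-special.
\end{pf}

\end{document}
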